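# Majorana-Pauli stabilizer codes for all supercohomology phases and the obstruction to Kitaev-chain decoration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Majorana-Pauli stabilizer codes were recently shown to realize families of fermionic symmetry-protected topological (SPT) phases with Abelian symmetry and Abelian gauged theories. Here we determine which $(2{+}1)$D fermionic SPT phases with finite symmetry these codes can realize. We construct a stabilizer Hamiltonian with onsite Clifford symmetry for every supercohomology phase of every finite fermionic symmetry group. This includes non-Abelian groups, non-split extensions, mixed fermion decorations, type-III responses, and time reversal. We then prove that no other phase occurs: a short-range entangled stabilizer state cannot have Kitaev chains on the domain walls of any onsite symmetry, Clifford or not. The construction also gives all $(3{+}1)$D supercohomology phases with finite unitary symmetry, and CSS models for all bosonic group-cohomology phases of finite groups in every dimension.

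## I. Introduction

Stabilizer Hamiltonians are among the few interacting lattice models whose entire spectrum can be found by linear algebra, so it is useful to know which phases of matter contain one. With qudits of composite dimension, they realize the Abelian twisted quantum doubles and the bosonic SPT phases with type-I and type-II cocycles [1]. Sun, Wang, Tantivasadakarn, and Chen [2] carried this program to fermions by allowing stabilizers that contain both Pauli and Majorana operators. They obtained all Abelian fermionic topological orders with gapped boundaries, as well as families of fermionic SPT phases.

To describe these families, let $G_f$ be a finite fermionic symmetry group with quotient $G=G_f/\mathbb Z_2^F$ and extension cocycle $w$. Its SPT phases in two spatial dimensions are classified by a Kitaev-chain decoration $n_1:G\to\mathbb Z_2$, a complex-fermion decoration $n$, and a phase factor $\nu$ [3,4]. Those with $n_1=0$ are the *supercohomology phases* [5]. In $d$ spatial dimensions, supercohomology data consist of $n\in Z^d(G,\mathbb Z_2)$ and $\nu\in C^{d+1}(G,\mathbb R/\mathbb Z)$ with

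$$\delta\nu=\tfrac12\,(n\cup_{d-2}n+w\cup n).\tag{1}$$

The SPT models of Ref. [2] are obtained by ungauging an Abelian anyon theory. They have $d=2$, an Abelian unitary $G_f$, no mixed term in $n$, no type-III term in $\nu$, and $n_1=0$. That work proposes Kitaev-chain decorations as the next step. How many of these restrictions belong to the stabilizer formalism itself?

We show that, in two dimensions, only $n_1=0$ does. We call a symmetry *onsite Clifford* if it is a product of single-site representations that map Majorana-Pauli operators to Majorana-Pauli operators. This is the one assumption of Ref. [2] that we relax: there the symmetry generators are themselves Pauli or fermionic clock operators. Some relaxation is unavoidable for a group such as $S_3$, since those operators commute up to phases.

**Theorem 1 (construction).** *Let $G_f$ be finite and unitary, and let $d=2$ or $3$. For every solution of Eq. (1), there is a local Majorana-Pauli stabilizer Hamiltonian with onsite Clifford $G_f$ symmetry such that:*

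1. *Its ground state on any closed triangulated spin manifold is unique and is prepared by a finite-depth Clifford circuit.*
2. *After adding symmetric product ancillas and making an onsite change of basis, a finite-depth circuit of symmetric gates maps this state to the supercohomology fixed-point state of $(n,\nu)$.*

*For $d=2$, antiunitary symmetries are also allowed. For bosonic phases, every $d\ge1$ is allowed and the code is CSS.*

**Theorem 2 (obstruction).** *Consider a two-dimensional Majorana-Pauli stabilizer state that lies in the trivial phase when only fermion parity is imposed. If it is invariant under an onsite symmetry, then $n_1=0$. The symmetry may be unitary or antiunitary and need not be Clifford. Translation invariance is not required.*

Combined with the classification in Refs. [3,4], these theorems give the following criterion.

> A $(2{+}1)$D fermionic SPT phase with finite onsite symmetry contains a Majorana-Pauli stabilizer model if and only if it is a supercohomology phase.

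Several earlier results are close to ours. Commuting-projector models are known both within supercohomology [6] and beyond it [7]. In two dimensions, every bosonic group-cohomology phase can be represented by plaquette GHZ states [8]. The onsite symmetry of those states contains the cocycle and is generally not Clifford, although it is Clifford in the CZX model. Obstructions for Pauli symmetries were studied in Ref. [9].

Jones and Metlitski [10] found that their boundary model of a Kitaev-decorated phase has no tensor-product Hilbert space. Together with the $\sqrt2$ index of a Majorana translation [11], this motivates Theorem 2. Refs. [12] exclude an order-two Clifford $e$-$m$ duality of the toric code, whereas order-four Clifford dualities exist. Theorem 2 concerns onsite symmetries of the fermionic system and places no restriction on their order.

Section II defines the models, and Sec. III identifies their phases. Section IV proves Theorem 2. Section V treats bosonic phases and antiunitary symmetries.

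## II. Majorana-Pauli stabilizer realization of supercohomology phases

In this section, we construct the Hamiltonians of Theorem 1. The idea is to replace the group-valued spins of the fixed-point state by formal linear combinations of spin configurations. The fermion occupation then becomes a linear function of the qudits, and the phase of the wave function can be made quadratic. Linearizing the bar construction is a standard operation in group cohomology, closely related to the dimension shifting used for symmetry extension [13].

### A. Fixed-point wave functions

Let $M$ be a closed spin manifold of dimension $d=2$ or $3$, triangulated with a branching structure and bounded vertex degree. Each $d$-simplex $\sigma$ carries one complex fermion with parity $P_\sigma$. A *site* consists of a vertex and all simplices that begin at it.

We use the hopping algebra of exact bosonization [14]. For each $\lambda\in C^{d-1}(M,\mathbb Z_2)$, there is a signed product $S(\lambda)$ of bilinears $i\gamma\gamma'$ across the faces in the support of $\lambda$. It changes the occupations by $\delta\lambda$ and obeys

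$$S(\lambda')S(\lambda)=(-1)^{\int\lambda\cup_{d-2}\lambda'}S(\lambda+\lambda').\tag{2}$$

With signs fixed by the spin structure, $S(\delta\mu)|0\rangle=|0\rangle$ whenever $\mu$ is supported on one $(d-2)$-simplex. Here $|0\rangle$ is the Fock vacuum.

Setting $\cup_{-1}=0$, define

$$Q(\lambda)=\lambda\cup_{d-3}\lambda+\lambda\cup_{d-2}\delta\lambda,\qquad q(\lambda,\mu)=\delta\mu\cup_{d-2}\lambda+\mu\cup_{d-3}\delta\mu .$$

The Leibniz rule and the mod-2 identity

$$\delta(\alpha\cup_1\beta)=\delta\alpha\cup_1\beta+\alpha\cup_1\delta\beta+\alpha\cup\beta+\beta\cup\alpha$$

give

$$\delta Q(\lambda)=\delta\lambda\cup_{d-2}\delta\lambda,\qquad \delta q(\lambda,\mu)=Q(\lambda+\delta\mu)-Q(\lambda).\tag{3}$$

Moreover,

$$S(\lambda+\delta\mu)|0\rangle=(-1)^{\int q(\lambda,\mu)}S(\lambda)|0\rangle .\tag{4}$$

For $\lambda=0$, this follows by adding one simplex at a time to $\mu$. Indeed, the quadratic function $\int\mu\cup_{d-3}\delta\mu$ vanishes on a single simplex, and its cross term is $\int\delta\mu\cup_{d-2}\delta\mu'$, as required by Eq. (2). A further use of Eq. (2) gives the general case.

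We will need the fixed-point state for several kinds of labels. A *label system* specifies a finite $G$-set of labels for a $k$-simplex, for every $k$, together with consistent equivariant rules for restricting a label to a face. A *configuration* on $M$ is a compatible assignment of labels. A cochain of the label system is a function of the label of one simplex, and evaluating it on a configuration gives a cochain on $M$. We write $(g^*f)(x)=f(gx)$ and call $f$ invariant if $g^*f=f$ for all $g$.

In each system below, one can prepend a vertex labeled by $1\in G$. The operator $(Kf)(x)=f(1,x)$ satisfies $\delta K+K\delta=1$ in positive degree. Thus closed cochains of positive degree are exact. In particular, a closed $d$-cochain integrates to zero on every configuration.

Let $w,n$ be invariant cocycles and $\nu$ an invariant cochain satisfying Eq. (1). Fix $\mathbb Z_2$-valued cochains $a$ and $\phi_g$, of degrees one and zero, with

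$$\delta a=w,\qquad g^*a-a=\delta\phi_g .\tag{5}$$

By Eqs. (1) and (3), we can choose $\lambda$ and $\theta$ with

$$\delta\lambda=n,\qquad \delta\theta=\nu+\tfrac12\big[Q(\lambda)+a\cup n\big].\tag{6}$$

The wave function and the symmetry are

$$|\Psi\rangle=\sum_{x}e^{2\pi i\int\theta(x)}\,|x\rangle\otimes S(\lambda(x))|0\rangle,\tag{7}$$

$$U(g)\,|x\rangle|m\rangle=(-1)^{\int\phi_g(x)\cup m}\,|gx\rangle|m\rangle .\tag{8}$$

The sum runs over configurations, and $m$ is the cochain of fermion occupations.

Each term of Eq. (7) is independent of the choice of $(\lambda,\theta)$. To see this, let $(\lambda+\delta\mu,\theta')$ be another choice. Then $\theta'-\theta+\frac12q(\lambda,\mu)$ is closed by Eq. (3), so the change of phase cancels the sign in Eq. (4). In particular, $(g^*\lambda,\ g^*\theta+\frac12\phi_g\cup n)$ solves Eq. (6). Comparing it with $(\lambda,\theta)$ gives $U(g)|\Psi\rangle=|\Psi\rangle$.

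The usual *group labels* are tuples $h=(h_0,\dots,h_k)\in G^{k+1}$. Their invariant cochains are homogeneous group cochains. We normalize $w,n,\nu$ to vanish when adjacent arguments agree, and take

$$a=Kw,\qquad \phi_g(h_0)=w(g^{-1},1,h_0),\qquad \lambda=Kn,\qquad \theta=K\nu .\tag{9}$$

The cocycle condition for $w$ gives Eq. (5) and the group law $U(g)U(g')=(-1)^{F\,w(1,g,gg')}U(gg')$, site by site. Equation (6) holds because normalization implies $KQ(\lambda)=K(a\cup n)=0$.

We denote the resulting state by $|\Psi_{\rm GW}\rangle$. Up to ordering conventions and the choice of onsite basis, it is the Gu–Wen fixed-point state [3,5,6], which defines the supercohomology phase of $(n,\nu)$.

### B. Linear labels

Choose a multiple $N$ of $4$ with $N\nu=0$. We can always arrange $N=4|G|$. Since $2\nu$ is a cocycle and $|G|$ annihilates group cohomology, $2|G|\nu=\delta\rho$ for an invariant $\rho$. We subtract $\delta(\rho/2|G|)$ from $\nu$, which changes the state only by symmetric diagonal gates.

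A *linear label* of a $k$-simplex is a formal sum

$$x=\sum_{h\in G^{k+1}}x(h)\,[h],\qquad x(h)\in\mathbb Z_N,\qquad \sum_hx(h)=1 .$$

It is restricted to a face by summing over the omitted arguments, as for a marginal distribution. The group acts by left multiplication, and prepending a vertex means $x\mapsto[1]\otimes x$.

On each $k$-simplex with $k\ge1$, we store the coefficients in $|G|^{k+1}$ unconstrained $\mathbb Z_N$ qudits. On each vertex, we store the $|G|-1$ coefficients with $h_0\ne1$, which determine the remaining one. The Hilbert space is a tensor product, and compatibility will be imposed by stabilizers.

The compatibility conditions can be solved locally. Fix any configuration $h$ of group labels, put $x_\emptyset=y_\emptyset=1$, and consider the mutually inverse transformations

$$y_\sigma=\sum_{\tau\subseteq\sigma}(-1)^{|\sigma\setminus\tau|}\,x_\tau\otimes[h_{\sigma\setminus\tau}],\qquad x_\sigma=\sum_{\tau\subseteq\sigma}y_\tau\otimes[h_{\sigma\setminus\tau}].\tag{10}$$

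Tensor factors are placed in vertex order. Let $Y_\sigma$ be the group of coefficient arrays on $\sigma$ whose sum over any one argument vanishes.

The labels $x$ are compatible exactly when $y_\sigma\in Y_\sigma$ for every simplex. If they are compatible, summing the first formula over the argument at a vertex $v$ cancels the terms $\tau$ and $\tau\cup\{v\}$ in pairs. Conversely, if every $y_\tau$ lies in $Y_\tau$, summing the second formula removes the terms with $v\in\tau$ and leaves $x_{\sigma\setminus v}$.

Let $R_h$ replace $x_\sigma$ by $y_\sigma$ on all simplices of positive dimension, in order of decreasing dimension. It is a finite-depth Clifford circuit of controlled additions. It maps the uniform superposition $|\Omega\rangle$ of configurations to

$$R_h|\Omega\rangle=|\Omega_0\rangle=\bigotimes_v\Big(\sum_{x_v}|x_v\rangle\Big)\otimes\bigotimes_{\dim\sigma\ge1}\Big(\sum_{y\in Y_\sigma}|y\rangle\Big).\tag{11}$$

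This is a product of $G$-invariant onsite stabilizer states, and it does not depend on $h$.

### C. Quadratic supercohomology data

We next extend $(w,n,\nu)$ to linear labels. Let $f$ be a cochain with $Nf=0$ that depends on one or on two sets of group labels. Define, respectively,

$$\langle f\rangle(x)=\sum_hx(h)f(h),\qquad \langle\!\langle f\rangle\!\rangle(x)=\sum_{h,h'}x(h)\,x(h')\,f(h;h').$$

Both operations commute with $\delta$ and with the action of $G$. The second is unchanged when $f$ is replaced by the cochain $\bar f$ with the two sets exchanged. If superscripts indicate which set is used, then

$$\langle\!\langle f_1^{(1)}\cup_if_2^{(2)}\rangle\!\rangle=\langle f_1\rangle\cup_i\langle f_2\rangle .\tag{12}$$

We extend $w,n,a,\phi_g$ linearly. Equation (5) and the group law continue to hold, the latter because the coefficients of a label sum to one. The linear extension of $\nu$, however, need not solve Eq. (1).

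To correct it, consider pairs $(h,x)$, where $h$ is a group label and $x$ is either a second group label or a linear label. Define

$$(\pi f)(h,x)=f(h,[h]),$$

$$(\Lambda f)(h,x)=\sum_{j=0}^k(-1)^jf\big(h_0,\dots,h_j,h_j,\dots,h_k;\ [h_0,\dots,h_j]\otimes x|_{j\dots k}\big).$$

The operator $\Lambda$ is the usual prism operator. It is equivariant and obeys $\delta\Lambda+\Lambda\delta=1-\pi$. Hence, for any invariant cochain $c$,

$$\delta c=0,\ \ \pi c=0\quad\Longrightarrow\quad c=\delta f\ \text{ with $f$ invariant and }\pi f=0.\tag{13}$$

Explicitly, $f=(1-\pi)\Lambda c$, which takes values in the same coefficient group as $c$.

For $d=2$, take the invariant cocycle

$$c=\tfrac12\,(n+w)^{(1)}\cup n^{(2)}.\tag{14}$$

For $d=3$, a correction is needed because $n^{(1)}\cup_1n^{(2)}$ is not closed. The class of $n\cup n$ is $Sq^3n=Sq^1Sq^2n$. For any mod-2 cocycle $z$ with integer lift $\tilde z$, one has $\frac12Sq^1z=\delta(\tilde z/4)$. Thus $\frac12n\cup n=\delta f_0$ for an invariant $f_0$ with $4f_0=0$. Applying Eq. (13) to $\frac12n^{(1)}\cup n^{(2)}-\delta f_0^{(1)}$ gives an invariant $f_1$ with $4f_1=0$ and $\delta f_1=\frac12n^{(1)}\cup n^{(2)}$. Therefore

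$$c=\tfrac12\big(n^{(1)}\cup_1n^{(2)}+w^{(1)}\cup n^{(2)}\big)+f_1-\bar f_1\tag{15}$$

is an invariant cocycle. The correction $f_1-\bar f_1$ vanishes under both $\pi$ and $\langle\!\langle\cdot\rangle\!\rangle$.

In both dimensions, Eq. (1) says that $\pi c=\delta\nu^{(1)}$. By Eq. (13), $c=\delta(\nu^{(1)}+f)$ with $f$ invariant, $\pi f=0$, and $Nf=0$. Set $\hat\nu=\langle\!\langle\nu^{(1)}+f\rangle\!\rangle$. Equation (12) then gives

$$\delta\hat\nu=\tfrac12\big(\langle n\rangle\cup_{d-2}\langle n\rangle+\langle w\rangle\cup\langle n\rangle\big),\qquad \hat\nu([h])=\nu(h).\tag{16}$$

We have obtained an invariant solution of Eq. (1) that is a quadratic polynomial in the qudit values, with coefficients in $\frac1N\mathbb Z/\mathbb Z$.

### D. Definition of the stabilizer model

Let $|\Psi_{\rm st}\rangle$ be the state (7) for the data $(\langle w\rangle,\langle n\rangle,\hat\nu)$. We may use

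$$\lambda=\langle Kn\rangle,\qquad \theta=K\Big(\hat\nu+\tfrac12\big[Q(\lambda)+\langle a\rangle\cup\langle n\rangle\big]\Big).\tag{17}$$

Since $K$ is a linear substitution, $\lambda$ is linear and $\theta$ is at most quadratic. Thus

$$|\Psi_{\rm st}\rangle=D\,R_h^{-1}|\Omega_0\rangle|0\rangle,\qquad D=\sum_x e^{2\pi i\int\theta(x)}|x\rangle\langle x|\otimes S(\lambda(x)).$$

The sum in $D$ runs over all qudit values, and each cochain is read from the qudits of its own simplex.

By Eq. (2), $S(\lambda)$ is a product of boundedly many layers of gates $S(e)^{\lambda(e)}$, one for each face $e$, times a local quadratic sign. A Majorana bilinear controlled by a linear function modulo two is Clifford, as is a quadratic phase. Hence $D$ is a finite-depth Clifford circuit.

There are three families of stabilizers. Let $X$ and $Z$ be the qudit shift and clock operators. For each codimension-one face $\tau\subset\sigma$ and each group label $h$ of $\tau$, define

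$$B_{\tau,\sigma,h}=Z_{\tau,h}^\dagger\prod_{h':\,h'|_\tau=h}Z_{\sigma,h'} .\tag{18}$$

For each $d$-simplex, define

$$C_\sigma=P_\sigma\prod_hZ_{\sigma,h}^{\,N n(h)/2}.\tag{19}$$

Finally, set all group labels in Eq. (10) to $1$. Let $\eta$ be the change of $x$ produced by adding a generator of $Y_\sigma$ to a single $y_\sigma$, where $\sigma$ may be a vertex. It is supported on the simplices containing $\sigma$. If $X(\eta)$ shifts $x$ by $\eta$, define

$$A_\eta=DX(\eta)D^\dagger=X(\eta)\,e^{2\pi i\int[\theta(x+\eta)-\theta(x)+\frac12\lambda(x)\cup_{d-2}\lambda(\eta)]}\,S(\lambda(\eta)).\tag{20}$$

The exponent is affine in $x$, so the exponential is a phase times a local product of $Z$ operators.

All three families fix $|\Psi_{\rm st}\rangle$, and therefore they commute. They also determine it uniquely. The $B$ terms impose compatibility, the $C$ terms fix the occupations, and the $A$ terms relate the amplitudes of all configurations.

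The symmetry (8) permutes the qudits on each simplex of positive dimension and acts affinely on the vertex qudits. It also applies $P_\sigma^{\langle\phi_g\rangle(x_v)}$, where $v$ is the first vertex of $\sigma$. It is therefore onsite Clifford, and it maps each local stabilizer to another one on the same sites. The symmetric Hamiltonian is

$$H=-\sum_s\Pi_s ,$$

where $s$ runs over the operators (18)–(20) and their images under $G$, and $\Pi_s$ projects onto $s=1$. This proves part 1 of Theorem 1.

### E. Explicit form in two dimensions

For $d=2$, one solution for the cochain $f$ in Sec. II C is $\frac12(n+w)^{(1)}\cup\Lambda n^{(2)}$. Equation (17) becomes

$$\lambda(x)=\sum_hx(h)\,n(1,h_0,h_1),$$

$$\begin{aligned}\theta(x)={}&\sum_hx(h)\,\nu(1,h_0,h_1,h_2)\\&+\tfrac12\sum_{h,h'}x(h)x(h')\,(n+w)(1,h_0,h_1)\big[n(h_1,h'_1,h'_2)+n(h_1,h_2,h'_2)\big].\end{aligned}\tag{21}$$

As an example, take $G_f=\mathbb Z_2\times\mathbb Z_2\times\mathbb Z_2^F$. In inhomogeneous notation, with subscripts denoting the two components of a group element, the mixed decoration is

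$$n(g,h)=g_1h_2,\qquad \nu(g,h,k)=\tfrac14g_1h_2k_2+\tfrac12g_1h_1h_2k_2 .$$

Reference [2] lists this solution among those outside its construction. Equations (18)–(21) realize it with $\mathbb Z_4$ qudits and one complex fermion per triangle.

## III. Identification of the phase

We now prove part 2 of Theorem 1 by constructing the symmetric circuit. We work with pairs $(h,x)$ of a group label and a linear label. Superscripts $0$ and $1$ denote the data evaluated on $h$ and on $x$, respectively. The corresponding states are

$$|\Psi^0\rangle=|\Psi_{\rm GW}\rangle\otimes|\Omega\rangle,\qquad |\Psi^1\rangle=|\Psi_{\rm st}\rangle\otimes\bigotimes_v\sum_{h_v}|h_v\rangle .$$

*Matching the onsite symmetries.* Define the 0-cochain

$$\kappa(h_0,x)=\sum_{k\in G}x(k)\,w(1,h_0,k).$$

The cocycle condition on $(g^{-1},1,h_0,k)$ gives $g^*\kappa-\kappa=\phi^1_g-\phi^0_g$. Hence the onsite unitary $J=(-1)^{\int\kappa\cup m}$ conjugates $U^1(g)$ to $U^0(g)$. By Eq. (5), the cochain $\zeta=a^1-a^0+\delta\kappa$ is invariant. Normalization of $w$ gives $\pi\kappa=0$, and so $\pi\zeta=0$.

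*Matching the fermion decorations.* Equation (13) gives an invariant $\beta$ with $\delta\beta=n^1-n^0$ and $\pi\beta=0$. Because the state is independent of the choices in Eq. (6), we may take $\lambda^1=\lambda^0+\beta$, with a corresponding $\theta^1$.

For each face $e$, the dressed hopping operator $(-1)^{\int a^0\cup e}S(e)$ commutes with $U^0(g)$. Its two factors acquire the signs $(-1)^{\int\delta\phi^0_g\cup e}$ and $(-1)^{\int\phi^0_g\cup\delta e}$, which are equal. Since $\beta$ is invariant, the label-controlled operator

$$\widetilde S=(-1)^{\int a^0\cup\beta}S(\beta)$$

is a finite-depth circuit of symmetric gates.

*Matching the phases.* By Eq. (2),

$$J|\Psi^1\rangle=e^{2\pi i\int\xi}\,\widetilde S\,|\Psi^0\rangle,$$

where

$$\xi=\theta^1-\theta^0+\tfrac12\big(\kappa\cup n^1+a^0\cup\beta+\lambda^0\cup_{d-2}\beta\big).$$

The cup-product identities give

$$Q(\lambda^0+\beta)+Q(\lambda^0)+\delta(\lambda^0\cup_{d-2}\beta)=Q(\beta)+\beta\cup_{d-2}n^0+n^0\cup_{d-2}\beta .$$

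Together with Eq. (6), this yields

$$\delta\xi=\nu^1-\nu^0+\tfrac12\big[\zeta\cup n^1+w^0\cup\beta+Q(\beta)+\beta\cup_{d-2}n^0+n^0\cup_{d-2}\beta\big].\tag{22}$$

The right-hand side is invariant. It vanishes under $\pi$ by Eq. (16) and $\pi\zeta=\pi\beta=0$. Equation (13) therefore gives an invariant $\xi'$ with $\delta\xi'=\delta\xi$. Since $\xi-\xi'$ is closed, $\int\xi=\int\xi'$ on every configuration. The remaining phase is thus produced by symmetric diagonal gates, one on each $d$-simplex.

*Removing the linear labels.* Apply the circuit $R_h$, now controlled by the spins $h$. Its gates are symmetric because Eq. (10) is equivariant. By Eq. (11), it maps $|\Psi^0\rangle$ to $|\Psi_{\rm GW}\rangle\otimes|\Omega_0\rangle$, and $|\Omega_0\rangle$ is a symmetric product state. This completes the proof of Theorem 1 for unitary fermionic symmetries.

## IV. Absence of Kitaev-chain decorations in stabilizer states

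This section proves Theorem 2. We use the standard characterization that $n_1(g)=1$ precisely when $g$ exchanges the two fermion-parity fluxes $e$ and $m$, which differ by a local fermion [4]. We will create a pair of fluxes with a Majorana-Pauli string and show that the symmetry changes this string only by even operators at its ends.

### A. Stabilizer algebra and locality

Place finitely many qudits and complex fermions on each site $(x,y)\in\mathbb Z^2$. Let $\mathcal P$ be the group of finitely supported Majorana-Pauli operators modulo phases, written additively. We write $\hat p$ for a representative of $p$ and $|p|$ for its fermion parity. Define a skew-symmetric bilinear form with values in $\mathbb R/\mathbb Z$ by

$$\hat p\,\hat p'=(-1)^{|p||p'|}\,e^{2\pi i\,b(p,p')}\,\hat p'\hat p .$$

It vanishes for disjoint supports, is nondegenerate on each site, and satisfies

$$b(p,p)=\tfrac12|p| .\tag{23}$$

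The fermionic clock operators of Ref. [2] have the same properties, so the proof also covers codes built from them.

A stabilizer state $|\Psi\rangle$ is a parity-invariant pure state in which every $\hat p$ has expectation value zero or a phase. The elements of the second kind form the stabilizer group $\mathcal S$, and they are all even. For a region $W$, let $\mathcal P_W$ and $\mathcal S_W$ be the subgroups supported in $W$. If $W$ is finite, the reduced density matrix is proportional to the projector $\Pi_W$ onto the space fixed by $\mathcal S_W$. Every onsite symmetry of $|\Psi\rangle$ therefore preserves $\Pi_W$.

We first assume that $|\Psi\rangle=V|0\rangle$, where $|0\rangle$ is now a product state and $V$ is a finite-depth circuit of even gates. The gates need not be Clifford. Product ancillas are stabilizer states in a suitable onsite basis, so we count them as part of the system. Appendix A replaces the circuit by a gapped path.

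Choose $r$ such that $V$ maps operators at a site $v$ into the *box* $\square_v$ of side $r$ centered at $v$. A *check* is a stabilizer supported in a box. We say that $p$ *violates* a box if $b(p,s)\ne0$ for some check $s$ in it. The following two properties hold.

**(L1)** *Modulo $\mathcal S$, every $p\in\mathcal P$ can be supported in the union of the boxes that it violates.*

If $\square_v$ is not violated, then $\hat p|\Psi\rangle$ and $|\Psi\rangle$ have the same reduced state on it. Thus $V^\dagger\hat p|\Psi\rangle$ agrees with $|0\rangle$ at $v$. It follows that $\hat p|\Psi\rangle=VOV^\dagger|\Psi\rangle$, with $O$ supported on the centers of the violated boxes. Expand $VOV^\dagger$ in Majorana-Pauli operators. Some term $p'$ has $\langle\Psi|\hat p^\dagger\hat p'|\Psi\rangle\ne0$, and so $p-p'\in\mathcal S$.

**(L2)** *Every $s\in\mathcal S$ is a sum of checks in boxes that meet its support.*

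If $p$ commutes with all those checks, (L1) moves it off the support of $s$, so $b(p,s)=0$. The claim follows because, on any finite region, a subgroup equals its double annihilator under $b$.

### B. Fermion-parity fluxes

Let $\mathbb H=\{y>0\}$, and let $F_{\mathbb H}$ be its fermion-parity operator. To insert fluxes at $L=(-\ell,0)$ and $R=(\ell,0)$, conjugate by $F_{\mathbb H}$ the gates of $V$ that cross the segment $LR$, and call the result $V'$. A *two-flux state* has the form

$$V'\big(|\chi_L\rangle\otimes|\chi_R\rangle\otimes|0\rangle\big),$$

where $\chi_L$ and $\chi_R$ have definite parity and occupy neighborhoods of $L$ and $R$. Equivalently, the state has no correlations between these neighborhoods, and outside them it agrees locally with $F_{\mathbb H}|\Psi\rangle$ along the segment and with $|\Psi\rangle$ elsewhere. The parity of $\chi_L$ distinguishes $e$ from $m$. It is unchanged by even operators acting near $L$ or near $R$.

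We first fix the length scales. Let $T=\mathcal S_{\mathbb H}$. There is a $k\ge r$ such that

$$T=T_{x\le k}+T_{x\ge-k},\tag{24}$$

where the subscripts restrict the support.

To prove this, expand $t\in T$ using (L2) and subtract the checks from boxes contained in $\mathbb H$. Each of these checks lies in one of the two summands. What remains is an element of $T$ in the strip $0<y\le r$. Such elements have only finitely many restrictions to $|x|\le r$. Choose one element for each restriction, and take $k$ large enough that all the chosen elements lie in $|x|\le k$. After subtracting the appropriate one, the remainder vanishes on $|x|\le r$. By (L2), its left and right parts are separately stabilizers, which proves Eq. (24).

Take any $\ell\ge k+10r$, and define two overlapping strips and their boundary operators by

$$W_L=[-\ell,k]\times(0,r],\qquad W_R=[-k,\ell]\times(0,r],$$

$$\mathcal M=(\mathcal P_{W_L}\cap T^\perp)+(\mathcal P_{W_R}\cap T^\perp),\qquad \mathcal Z=\mathcal M\cap\mathcal M^\perp .$$

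If $s$ is a check in a box that straddles the boundary of $\mathbb H$ and lies within $|x|\le\ell$, its restriction $s|_{\mathbb H}$ belongs to $\mathcal M$.

By Eq. (23), all elements of $\mathcal Z$ are even. The parity is therefore a character of $\mathcal M/\mathcal Z$, on which $b$ is nondegenerate. Hence there is an $o\in\mathcal M$ with

$$b(o,m)=\tfrac12|m|\qquad\text{for all }m\in\mathcal M .\tag{25}$$

The operator $\hat o$ commutes with the checks inside $\mathbb H$. By Eq. (25), it has the same commutation signs as $F_{\mathbb H}$ with the checks straddling the segment. It is also a product of single-site operators, so it creates no long-range correlations. Thus $|\Phi\rangle=\hat o|\Psi\rangle$ is a two-flux state.

### C. Endpoints of central boundary operators

We next show that every $z\in\mathcal Z$ satisfies

$$z\equiv z_L+z_R\pmod{\mathcal S},\qquad |z_L|=|z_R|=0,\tag{26}$$

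where $z_L$ and $z_R$ lie within distance $r$ of $L$ and $R$.

Since $z$ is orthogonal to $T$ and to $\mathcal M$, it can violate only boxes that contain $L$ or $R$. The decomposition follows from (L1), and $|z_L|=|z_R|$ because $z$ is even. It remains to exclude a fermion string, for which both endpoints are odd. We use a cleaning argument of the type in Ref. [15].

In the finite group $\mathcal P_{W_L}$, the annihilator of $\mathcal P_{W_L}\cap T^\perp$ consists of the restrictions of elements of $T$. Hence there is a $t\in T$ such that $z-t$ vanishes on $W_L$. Apply (L2) to the stabilizer $z-t-z_L-z_R$. Each box that occurs lies in $\mathbb H$, in $x\le-\ell+2r$, or in $x\ge k-r$. Collecting terms gives

$$z\equiv u+u'\pmod T,\qquad u\equiv z_L\pmod{\mathcal S},$$

with $u$ supported in $x\le-\ell+2r$ and $u'$ in $x\ge k-r$. Their supports are disjoint and their sum lies in $\mathbb H$, so each lies in $\mathbb H$.

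The same argument for $W_R$ gives

$$z\equiv v'+v\pmod T,\qquad v'\equiv z_L\pmod{\mathcal S},$$

with $v,v'\in\mathcal P_{\mathbb H}$ and $v$ supported in $x\ge\ell-2r$. The difference $u-v'$ is a stabilizer in $\mathbb H$, so it belongs to $T$. Consequently,

$$z\equiv u+v\pmod T.\tag{27}$$

The element $u$ is orthogonal to $T$. By Eq. (24), there are two cases to check. An element of $T_{x\ge-k}$ is disjoint from $u$. An element $t'\in T_{x\le k}$ is disjoint from $v$, so $b(u,t')=b(z,t')=0$.

Finally, write $z=m_L+m_R$ according to the definition of $\mathcal M$. Then

$$\tfrac12|z_L|=b(u,u)=b(u,z)=b(u,m_L)=b(z,m_L)=0 .$$

The second equality uses Eq. (27) and $u\perp T$. The third holds because $u$ and $m_R$ are disjoint. The fourth holds because $m_L$ is disjoint from $v$ and orthogonal to $T$. The last uses $z\in\mathcal M^\perp$. This proves Eq. (26).

### D. Action of the symmetry

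Choose a finite region $W\subset\mathbb H$ containing $W_L\cup W_R$. Take it large enough that $\mathcal S_W$ and $T$ have the same restrictions to $W_L\cup W_R$. For $p$ supported on the strips, $\Pi_W\hat p\,\Pi_W$ equals $\hat p\,\Pi_W$ if $p\perp T$ and vanishes otherwise.

Let $\mathfrak B$ be the algebra generated by all $\Pi_WO\,\Pi_W$ with $O$ supported in $W_L$ or in $W_R$. It is spanned by the operators $\hat m\Pi_W$ with $m\in\mathcal M$. These are orthogonal in the trace inner product for distinct classes modulo $\mathcal S_W$.

The definition of $\mathfrak B$ involves only regions and a reduced density matrix. Conjugation by any onsite symmetry $U(g)$ therefore gives a parity-preserving automorphism $\alpha$ of $\mathfrak B$, which is antilinear if $g$ is antiunitary. No Clifford assumption enters.

By Eq. (25), the element $\mathcal O=\hat o\,\Pi_W$ satisfies

$$\mathcal OB=(-1)^{(|o|+1)|B|}B\mathcal O$$

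for every $B\in\mathfrak B$ of definite parity. The element $\alpha(\mathcal O)$ satisfies the same relation. Thus $\mathcal O^\dagger\alpha(\mathcal O)$ is even and central, so it is a linear combination of the $\hat z\,\Pi_W$ with $z\in\mathcal Z$. Equation (26) now gives

$$U(g)|\Phi\rangle=\alpha(\mathcal O)|\Psi\rangle=\sum_{z\in\mathcal Z}c_z\,\hat z_L\hat z_R\,|\Phi\rangle\tag{28}$$

for some coefficients $c_z$, with every $\hat z_L$ and $\hat z_R$ even. The symmetry preserves the type of each flux. Hence $n_1(g)=0$, which proves Theorem 2.

For example, the four odd phases in the $\mathbb Z_8$ classification for $\mathbb Z_2\times\mathbb Z_2^F$ contain no stabilizer state with onsite symmetry. Neither does the two-dimensional class-DIII superconductor, in which time reversal flips the fermion parity of a vortex [16].

## V. Bosonic phases and antiunitary symmetries

We now prove the last two assertions of Theorem 1.

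### A. Bosonic phases in every dimension

When $w=n=0$, the fermions can be omitted and $M$ can be any closed oriented manifold. The linear extension $\hat\nu=\langle\nu\rangle$ is already a cocycle, and one can take $N=|G|$. The phase $\theta=\langle K\nu\rangle$ is linear, so $A_\eta$ is a product of $X$ operators times a root of unity. The other stabilizers are products of $Z$ operators, and the code is CSS.

Equation (22) reduces to $\delta\xi=\nu^1-\nu^0$, so the identification of the phase holds for every $d\ge1$. For instance, the type-III cocycle $\nu(g,h,k)=\frac12g_1h_2k_3$ of $\mathbb Z_2^3$ satisfies $2\nu=0$ and gives a CSS state on qubits.

### B. Antiunitary symmetries in two dimensions

Let $s_1:G\to\mathbb Z_2$ mark the antiunitary elements. Equation (1) keeps its form if invariance is taken to mean $g^*f=(-1)^{s_1(g)}f$ [3]. For $s_1(g)=1$, we include in $U(g)$ complex conjugation in the basis of labels and occupations. The operators $S(\lambda)$ are real in this basis.

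The pair $(g^*\lambda,\ (-1)^{s_1(g)}g^*\theta+\frac12\phi_g\cup n)$ solves Eq. (6), so the wave function remains invariant. The bound on $N$ and Eq. (13) hold with the twisted action. Every gate in Sec. III is either real or of the form $e^{\pm2\pi i\xi'}$ with $\xi'$ invariant, and so remains symmetric. The only step that needs a unitary symmetry is the choice of $f_0$ before Eq. (15), which is absent for $d=2$.

## VI. Discussions

We have shown that the $(2{+}1)$D fermionic SPT phases with a Majorana-Pauli stabilizer model are exactly the supercohomology phases. Onsite Clifford symmetries suffice to reach all of them, and arbitrary onsite symmetries add no others. In particular, the extension to Kitaev-chain decorations proposed in Ref. [2] is impossible with onsite symmetry.

Many of our models have non-Abelian gauged theories. This is consistent with the Abelian nature of stabilizer anyons. A dynamical gauge field acts as a control for the Clifford symmetry, so the gauged Hamiltonian generally leaves the Majorana-Pauli formalism.

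Several questions remain open. Our models use $|G|^{d+1}$ qudits on each top simplex, and the examples of Ref. [2] show that particular phases need far fewer. In three dimensions we have proved existence for unitary supercohomology phases, but no converse. Finally, it would be useful to find the corresponding criterion for symmetry-enriched topological orders, where the decorating particles are anyons.

## Appendix A: Extension of the obstruction to gapped paths

Suppose that the stabilizer state is connected to a product state by a gapped path of local even Hamiltonians. Quasi-adiabatic continuation [17] gives $|\Psi\rangle=V|0\rangle$ with the following property. If $O$ is supported on a finite set $\Sigma$, then $VOV^\dagger$ is within $\|O\|\,|\Sigma|\,\epsilon(t)$ of an operator supported within distance $t$ of $\Sigma$. Here $\epsilon$ decays faster than any power. We show that (L1) still holds exactly for some finite $r$.

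First use boxes of side $t$, and let $p$ have diameter at most $200t$. Let $\Sigma$ be the set of centers of violated boxes, so that $|\Sigma|=O(t^2)$. Put $h_v=V|0\rangle\langle0|_vV^\dagger$.

For $v\notin\Sigma$, the expectation of $1-h_v$ in $\hat p|\Psi\rangle$ is at most $2\epsilon(t/2)$. At distance $j>t$ from the support of $p$, it is at most $2\epsilon(j-1)$. The sum of these bounds over $v\notin\Sigma$ tends to zero as $t\to\infty$, uniformly in $p$. Thus $\hat p|\Psi\rangle$ has overlap close to one with a state $VOV^\dagger|\Psi\rangle$, where $O$ is supported on $\Sigma$ and $\|O\|=1$.

Truncating $VOV^\dagger$ to the violated boxes changes this overlap by $O(t^2\epsilon(t/2))$. For a sufficiently large fixed $t$, the overlap stays nonzero. Expanding in Majorana-Pauli operators as before proves (L1) for all such $p$.

For general $p$, draw a square grid of spacing $100t$. We modify $p$ by stabilizers in three rounds. Round $j$ acts only at distances greater than $1000jt$ from the boxes violated by $p$.

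1. Apply the bounded case to the restriction of $p$ to each grid cell. That restriction violates only boxes straddling the cell boundary, so it is replaced by an operator within $t$ of the grid lines.
2. Apply the bounded case to the part along each grid edge, omitting a length $5t$ at both ends. That part violates boxes only near its ends, so it is replaced by operators within $10t$ of the grid vertices.
3. The part near each grid vertex is now isolated and violates no box. By the bounded case it is a stabilizer, and we remove it.

The result lies within $O(t)$ of the violated boxes. This is (L1) for boxes of side $r=O(t)$. The derivation of Eq. (28) used the circuit only through (L1), so Theorem 2 follows for gapped paths as well.
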